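\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf k}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathcal S_p}

\begin{document}

\title[Products of polynomials on $L_p$ spaces]{A one-variable proof of the sharp lower bound for products of polynomials on $L_p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carando, Pinasco and Rodr\'iguez found the optimal lower bound for the norm of a product of homogeneous polynomials on $L_p(\mu)$ and on the Schatten class $\Sp$, for $1\le p\le2$. We deduce their theorem from the sub-mean value inequality, applied to one polynomial of one complex variable. The argument needs neither the Hilbert space case nor estimates of Banach--Mazur distances. It also improves their lower bound for $p>2$.
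\end{abstract}

\maketitle

\section*{Introduction}

The \emph{factor problem} asks how small a product of polynomials can be in comparison with its factors. Let $X$ be a complex Banach space, fix degrees $k_1,\dots,k_n\ge1$, and put $\kk=k_1+\dots+k_n$. One looks for the largest $M$ such that
\begin{equation}\label{problem}
\|P_1\cdots P_n\|\ge M\,\|P_1\|\cdots\|P_n\|
\end{equation}
whenever each $P_i$ is a $k_i$-homogeneous polynomial on $X$. Here a $k$-homogeneous polynomial is the restriction to the diagonal of a continuous $k$-linear form, and $\|P\|=\sup_{\|x\|=1}|P(x)|$. All the bounds below are powers of
\[
C=\frac{k_1^{k_1}\cdots k_n^{k_n}}{\kk^{\kk}}.
\]

Ben\'itez, Sarantopoulos and Tonge \cite{BST} showed that $M=C$ works in every complex Banach space and is optimal for $\ell_1$. Boyd and Ryan \cite{BR} obtained estimates in terms of type and uniform convexity. For Hilbert spaces, Pinasco \cite{P} derived the optimal value $M=C^{1/2}$ from Bombieri's inequality, extending a theorem of Arias-de-Reyna \cite{A} on linear forms. Carando, Pinasco and Rodr\'iguez \cite{CPR} then proved that
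\[
M=C^{1/p}\qquad(1\le p\le2)
\]
works for $\ell_p^N$, $L_p(\mu)$ and $\Sp$, and is optimal when the dimension is large enough. Following an idea from \cite{RS}, they transfer Pinasco's theorem to these spaces by means of the estimates of Lewis \cite{L} and Tomczak-Jaegermann \cite{T} for the distance from a subspace to Euclidean space. This settles the case of equal degrees, to which they reduce the general case by adjoining a variable.

This note gives a direct proof of the theorem of \cite{CPR}, using none of those results. Given homogeneous polynomials $P,Q$ and vectors $x,y$, we write down a polynomial in $\zeta\in\C$ whose modulus is $|P(x)Q(y)|$ at the origin and $|(PQ)(x+\zeta y)|$ on the unit circle. After that, one only has to average $\|x+\zeta y\|^p$ over the circle.

The ingredients are classical. Estimating factors through means over a circle is Mahler's method \cite{M}. To our recollection it also underlies the proof in \cite{BST}, and we claim no novelty for $p=1$. Logarithmic means over the unit ball are used in \cite{CPR2} to obtain bounds that depend on the dimension. Our estimate for the average of $\|x+\zeta y\|^p$ is an integrated form of inequalities of Clarkson \cite{C} and McCarthy \cite{Mc}; its short proof for $\ell_p$ appears, for example, in the proof of \cite[Theorem 2.1]{LZL}. We prove it in each case needed for $1\le p\le 2$. What we add is the observation that these tools already give the sharp constant.

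\section{Main results}

Let $m$ be normalized arc length on the unit circle $\T$. The only fact we need from function theory is that, for a polynomial $h$ of one complex variable and $r>0$, the function $|h|^r$ is subharmonic \cite[Theorem 17.3]{R}. In particular,
\begin{equation}\label{submean}
|h(0)|\le\Big(\int_\T|h|^r\,dm\Big)^{1/r}.
\end{equation}

\begin{lemma}\label{lower}
Let $p\ge1$ and let $X$ be a complex Banach space such that
\begin{equation}\label{mean}
\int_\T\|x+\zeta y\|^p\,dm(\zeta)\le\|x\|^p+\|y\|^p\qquad(x,y\in X).
\end{equation}
Then \eqref{problem} holds on $X$ with $M=C^{1/p}$.
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be homogeneous of degrees $k$ and $l$, and let $\|x\|^p=k$ and $\|y\|^p=l$. Define
\[
h(\zeta)=P(x+\zeta y)\,\overline{Q(y+\bar\zeta x)}.
\]
This is a polynomial in $\zeta$: if $Q(y+wx)=\sum_j c_jw^j$, the second factor is $\sum_j\bar c_j\zeta^j$. For $\zeta\in\T$ we have $y+\bar\zeta x=\bar\zeta(x+\zeta y)$, so by homogeneity
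\[
|h(\zeta)|=|(PQ)(x+\zeta y)|\le\|PQ\|\,\|x+\zeta y\|^{k+l}.
\]
Now \eqref{submean} with $r=p/(k+l)$, followed by \eqref{mean}, gives
\[
|P(x)Q(y)|=|h(0)|\le\|PQ\|\,(k+l)^{(k+l)/p}.
\]
Taking the supremum over $x$ and $y$ yields
\[
k^{k/p}\|P\|\cdot l^{l/p}\|Q\|\le(k+l)^{(k+l)/p}\|PQ\|.
\]
Thus the quantity $k^{k/p}\|P\|$, where $k$ is the degree of $P$, is supermultiplicative. Hence $\prod_i k_i^{k_i/p}\|P_i\|\le\kk^{\kk/p}\|P_1\cdots P_n\|$.
\end{proof}

As in \cite{BST,P,CPR}, optimality comes from powers of coordinates.

\begin{lemma}\label{upper}
Let $\varphi_1,\dots,\varphi_n$ be linear forms of norm one on $X$ with $\sum_i|\varphi_i(x)|^p\le\|x\|^p$ for all $x\in X$. Then \eqref{problem} fails on $X$ for every $M>C^{1/p}$.
\end{lemma}

\begin{proof}
The polynomials $P_i=\varphi_i^{k_i}$ have norm one. If $\|x\|=1$, the arithmetic--geometric mean inequality gives
\[
\prod_{i=1}^n\Big(\frac{|\varphi_i(x)|^p}{k_i}\Big)^{k_i}
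\le\Big(\frac1\kk\sum_{i=1}^n|\varphi_i(x)|^p\Big)^{\kk}\le\kk^{-\kk}.
\]
Therefore $\|P_1\cdots P_n\|^p\le C$.
\end{proof}

The main theorem of \cite{CPR} follows.

\begin{theorem}\label{main}
Let $1\le p\le2$, and for $1\le i\le n$ let $P_i$ be a $k_i$-homogeneous polynomial on $\ell_p^N$. Then
\begin{equation}\label{sharp}
\|P_1\cdots P_n\|\ge\Big(\frac{k_1^{k_1}\cdots k_n^{k_n}}{\kk^{\kk}}\Big)^{1/p}\,\|P_1\|\cdots\|P_n\|.
\end{equation}
If $N\ge n$, no larger constant is possible.
\end{theorem}

\begin{proof}
Since $p\le2$, all $a,b\in\C$ satisfy
\begin{equation}\label{scalar}
\begin{split}
\int_\T|a+\zeta b|^p\,dm&\le\Big(\int_\T|a+\zeta b|^2\,dm\Big)^{p/2}\\
&=(|a|^2+|b|^2)^{p/2}\le|a|^p+|b|^p.
\end{split}
\end{equation}
Summing over the coordinates gives \eqref{mean}, so Lemma~\ref{lower} applies. If $N\ge n$, apply Lemma~\ref{upper} to the first $n$ coordinate functionals.
\end{proof}

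\begin{remark}\label{hilbert}
The computation \eqref{scalar} is equally valid for vectors $a,b$ of a complex Hilbert space. With $p=2$, Lemma~\ref{lower} therefore gives Pinasco's inequality. With $p=1$, condition \eqref{mean} follows from the triangle inequality, and we recover the bound of \cite{BST} for homogeneous polynomials.
\end{remark}

\section{$L_p$ spaces and Schatten classes}

For the other spaces treated in \cite{CPR}, we only have to check the hypotheses of the same two lemmas.

\begin{theorem}\label{Lp}
Let $(\Omega,\mu)$ be a measure space and $1\le p\le2$. Then \eqref{sharp} holds for homogeneous polynomials on $L_p(\mu)$. If $\dim L_p(\mu)\ge n$, no larger constant is possible.
\end{theorem}

\begin{proof}
Given $f,g\in L_p(\mu)$, put $a=f(\omega)$ and $b=g(\omega)$ in \eqref{scalar} and integrate over the $\sigma$-finite set where $|f|+|g|>0$. Tonelli's theorem gives \eqref{mean}, and Lemma~\ref{lower} applies.

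Suppose $\dim L_p(\mu)\ge n$. Integrable simple functions are dense, so $n$ of them are linearly independent. Intersecting their level sets, we find disjoint sets $A_1,\dots,A_n$ of finite positive measure. Put $\varphi_i(f)=\mu(A_i)^{1/p-1}\int_{A_i}f\,d\mu$. H\"older's inequality gives $|\varphi_i(f)|^p\le\int_{A_i}|f|^p\,d\mu$, with equality for $f=\chi_{A_i}$. So Lemma~\ref{upper} applies.
\end{proof}

In \cite{CPR} the condition for optimality is phrased as a partition of $\Omega$ into $n$ sets of positive measure. It is implicit there that each set supports a nonzero element of $L_p(\mu)$, which is automatic for $\sigma$-finite $\mu$. Such a partition gives $\dim L_p(\mu)\ge n$.

We turn to the Schatten class $\Sp(H)$ of compact operators $t$ on a complex Hilbert space $H$ with $\|t\|_p^p=\operatorname{tr}\big((t^*t)^{p/2}\big)<\infty$. We use the same notation for operators between two Hilbert spaces. Note that $\|t^*\|_p=\|t\|_p$, because $t$ and $t^*$ have the same nonzero singular values. The next proof uses two standard comparisons between $\|t\|_p$ and the action of $t$ on orthonormal vectors (see \cite{Mc}), which we justify as they arise.

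\begin{theorem}\label{schatten}
Let $1\le p\le2$. Then \eqref{sharp} holds for homogeneous polynomials on $\Sp(H)$. If $\dim H\ge n$, no larger constant is possible.
\end{theorem}

\begin{proof}
Let $t$ be compact and let $(e_j)$ be an orthonormal basis of its domain. The spectral theorem and the concavity of $s\mapsto s^{p/2}$ give
\begin{equation}\label{basis}
\|t\|_p^p=\sum_j\langle(t^*t)^{p/2}e_j,e_j\rangle
\le\sum_j\langle t^*te_j,e_j\rangle^{p/2}=\sum_j\|te_j\|^p,
\end{equation}
with equality if $(e_j)$ diagonalizes $t^*t$.

Given $a,b\in\Sp(H)$, define the compact operator $c\colon H\to H\oplus H$ by $c\xi=(a\xi,b\xi)$, and let $(e_j)$ diagonalize $c^*c$. Only countably many of the vectors $ce_j$ are nonzero. By \eqref{basis} and the Hilbert space form of \eqref{scalar},
\begin{align*}
\int_\T\|a+\zeta b\|_p^p\,dm&\le\sum_j\int_\T\|ae_j+\zeta be_j\|^p\,dm\\
&\le\sum_j\big(\|ae_j\|^2+\|be_j\|^2\big)^{p/2}=\|c\|_p^p=\|c^*\|_p^p.
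\end{align*}
Next, $c^*(\xi,\eta)=a^*\xi+b^*\eta$. Let $(f_j)$ and $(g_j)$ be orthonormal bases of $H$ that diagonalize $aa^*$ and $bb^*$. Applying \eqref{basis} to $c^*$ and the basis formed by all $(f_j,0)$ and $(0,g_j)$, we get
\[
\|c^*\|_p^p\le\sum_j\|a^*f_j\|^p+\sum_j\|b^*g_j\|^p=\|a\|_p^p+\|b\|_p^p.
\]
This proves \eqref{mean}, and Lemma~\ref{lower} applies.

For optimality, take orthonormal vectors $\xi_1,\dots,\xi_n\in H$ and the norm one forms $\varphi_i(t)=\langle t\xi_i,\xi_i\rangle$. Let $t=\sum_js_j\langle\,\cdot\,,u_j\rangle v_j$ be a singular value decomposition, and put $w_{ij}=|\langle\xi_i,u_j\rangle\langle v_j,\xi_i\rangle|$. By the Cauchy--Schwarz and Bessel inequalities, every row and every column of $(w_{ij})$ has sum at most one. By convexity,
\[
\sum_i|\varphi_i(t)|^p\le\sum_i\Big(\sum_jw_{ij}s_j\Big)^p\le\sum_{i,j}w_{ij}s_j^p\le\|t\|_p^p,
\]
so Lemma~\ref{upper} applies.
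\end{proof}

\section{Remarks on the range $p>2$}

Let $2<p\le\infty$ and $1/p+1/q=1$. The last section of \cite{CPR} shows that, for $N\ge n$, the best constant in \eqref{problem} on $\ell_p^N$ lies between $n^{\kk(1/p-1/2)}C^{1/2}$ and $C^{1/2}$. Lemma~\ref{lower} improves the lower estimate.

\begin{theorem}
For $2<p\le\infty$, inequality \eqref{problem} holds on every space $L_p(\mu)$ with $M=C^{1/q}$. Moreover,
\[
C^{1/q}\ge n^{\kk(1/p-1/2)}\,C^{1/2},
\]
and this inequality is strict unless $k_1=\dots=k_n$.
\end{theorem}

\begin{proof}
We check \eqref{mean} with exponent $q$. For $p=\infty$ it follows from the triangle inequality. For $2<p<\infty$, Clarkson's inequality \cite[Theorem 2]{C} states that
\[
\|f+g\|_p^p+\|f-g\|_p^p\le2\big(\|f\|_p^q+\|g\|_p^q\big)^{p/q}.
\]
Replace $g$ by $\zeta g$ and integrate over $\T$. Since $m$ is invariant under $\zeta\mapsto-\zeta$ and $q\le p$,
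\[
\int_\T\|f+\zeta g\|_p^q\,dm\le\Big(\int_\T\|f+\zeta g\|_p^p\,dm\Big)^{q/p}\le\|f\|_p^q+\|g\|_p^q.
\]
Lemma~\ref{lower} now gives the first assertion. For the second, write $C^{1/q}=C^{1/2-1/p}\,C^{1/2}$. The strict convexity of $s\log s$ shows that $C\ge n^{-\kk}$, with equality only when all the $k_i$ coincide.
\end{proof}

We do not claim that $C^{1/q}$ is optimal.

\end{document}
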